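\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nonplanar blade arrangements]{From nonplanar blade arrangements to matroid subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Early proved that copies of the blade $((1,2,\ldots,n))$ on vertices of a hypersimplex $\Delta_{k,n}$ induce a matroid subdivision exactly when the vertices are weakly separated. We remove the hypothesis of a common cyclic order. For arbitrary blades with arbitrary centers, we give an explicit necessary and sufficient condition for all cells of the induced subdivision to be generalized permutohedra. The domain may be a hypersimplex, the polytope of any connected matroid, or the whole ambient space. This gives a compatibility criterion for all multi-splits of $\Delta_{k,n}$, which takes $O(n^4)$ steps per pair, and it answers a question of Early, K\"uhne and Monin. We also show that, unlike weak separation, the criterion cannot be expressed by forbidden patterns.
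\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine which arrangements of blades induce matroid subdivisions. A \emph{blade}, in the terminology of A.~Ocneanu, is a tropical hypersurface attached to a cyclically ordered partition of $[n]=\{1,\ldots,n\}$ whose blocks carry numerical weights. Blades induce on the hypersimplex
$$\Delta_{k,n}=\{x\in[0,1]^n: x_1+\cdots+x_n=k\}$$
the coarsest subdivisions known as \emph{multi-splits} \cite{Herrmann}, and every multi-split arises in this way \cite{Schroter,Early}. Each multi-split is a matroid subdivision. We call a family of them \emph{compatible} if its common refinement is again a matroid subdivision.

The main theorem of Early \cite{Early} settles the \emph{planar} case, in which all blades respect one cyclic order. It states that the translates of $((1,2,\ldots,n))$ to vertices $e_{I_1},\ldots,e_{I_N}$ induce a matroid subdivision if and only if $I_1,\ldots,I_N$ are weakly separated \cite{LZ}. The planar theory has since been developed in \cite{EarlyWeighted,EarlyLam}. Koshevoy, Li and Zhang proved that maximal weakly separated collections give finest positroid subdivisions \cite{KLZ1}, and they found a flag analog of Early's theorem \cite{KLZ2}.

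Two cases without a common cyclic order have been treated. Herrmann and Joswig \cite{HJ} studied $2$-splits, which come from blades with two blocks. Early, K\"uhne and Monin \cite{EKM} studied arbitrary blades that are all centered at one point, and obtained a criterion in terms of subsets of size at most six. They ask for the common generalization of their theorem and Early's, that is, for different blades at different points \cite[\S1 and \S7]{EKM}. We provide it here.

The answer on $\Delta_{k,n}$ is as follows. Draw the blocks of two blades, with weights $s$ and $t$, on two circles. Form a $0/1$ matrix whose rows and columns are the gaps between consecutive blocks of the first and second circle. Put a $1$ in position $(i,p)$ when
$$s(U)-t(V)<|U\setminus V|$$
for all arcs $U$ of the first circle starting at $i$ and all arcs $V$ of the second ending at $p$. A pair of rows cuts $[n]$ into two sets, and so does a pair of columns. The obstructions to compatibility are the $2\times2$ submatrices of ones for which these two bipartitions cross. There is one explicit exception, which we call \emph{shielding}; it never occurs in the planar case.

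\subsection{Motivation}

Multi-splits are regular subdivisions \cite{Herrmann}, so they span rays of the Dressian, the fan of regular matroid subdivisions of $\Delta_{k,n}$. A family is compatible exactly when its rays lie in a common cone. Early's theorem describes this relation within one positive part of the Dressian, where it governs compatible poles of the amplitudes of \cite{CEGM}. Already in $\Delta_{3,6}$ there are compatible multi-splits with no common cyclic order. Early observed that $((12_1\,34_1\,56_1))$ is compatible with its reversal, while $((12_1\,34_1\,56_1\,78_1))$ is not. Example~\ref{ex:reversal} derives both facts from our criterion.

\subsection{Summary of results}

There are two main results, both valid for any full-dimensional generalized permutohedron $P$, bounded or not. In Section~\ref{sec:one}, Theorem~\ref{thm:one} determines when a single blade subdivides $P$ into generalized permutohedra. In Section~\ref{sec:many}, Theorem~\ref{thm:main} does the same for an arbitrary arrangement. Corollary~\ref{cor:multisplits} specializes it to multi-splits, and Corollary~\ref{cor:space} answers the question of \cite{EKM}.

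In Section~\ref{sec:patterns} we ask whether a simpler answer is possible. Proposition~\ref{prop:nopattern} shows that on the hypersimplex no list of forbidden patterns can work. Theorem~\ref{thm:signs} shows that on the ambient space, in the absence of shielding, only the signs of the displacement between the centers matter. Example~\ref{ex:pentagram} shows that this proviso is necessary.

\section{Blades and generalized permutohedra}

Let $\HH=\{x\in\mathbb{R}^n:x_1+\cdots+x_n=k\}$. Interiors and full-dimensionality refer to $\HH$. For $U\subseteq[n]$ write $x_U=\sum_{a\in U}x_a$, $e_U=\sum_{a\in U}e_a$ and $U^c=[n]\setminus U$. Two sets $A,B$ \emph{cross} if $A\cap B$, $A\cap B^c$, $A^c\cap B$ and $A^c\cap B^c$ are all nonempty.

\subsection{Cuts, arcs and sectors}

\begin{defn}[Ocneanu; see \cite{Early}]
Let $(S_1,\ldots,S_\ell)$ be an ordered set partition of $[n]$ with $\ell\ge2$, and let $s_1,\ldots,s_\ell$ be real weights with sum $k$. Define functions on $\HH$ by
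$$L_i(x)=\sum_{r=1}^{i}(x_{S_r}-s_r)\quad(i\in\mathbb{Z}/\ell),\qquad h=\min_i L_i.$$
The \emph{blade} $\bS=(((S_1)_{s_1},\ldots,(S_\ell)_{s_\ell}))$ is the locus where the minimum is attained at least twice. It has \emph{type $\Delta_{k,n}$} if the $s_i$ are integers with $0<s_i<|S_i|$.
\end{defn}

For a cyclic order $\sigma$ and $u\in\HH$, we write $((\sigma))_u$ for the blade with singleton blocks in the order $\sigma$ and weights $u_a$.

We call $i\in\mathbb{Z}/\ell$ a \emph{cut} and picture it between $S_i$ and $S_{i+1}$. For $i\ne j$, the \emph{arc} $(i,j]=S_{i+1}\cup\cdots\cup S_j$ \emph{starts} at $i$ and \emph{ends} at $j$. Thus arcs are nonempty proper subsets of $[n]$. For a union of blocks $U$, let $s(U)$ be its total weight. Then $L_j-L_i=x_U-s(U)$ for $U=(i,j]$. A \emph{chord} is a pair of cuts $\{i,j\}$, and its \emph{sides} are $(i,j]$ and $(j,i]$. A chord crosses a set, or another chord, if its sides do.

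The \emph{sectors} of $\bS$ are the cones $\Pi_i=\{L_i=h\}$. The facet inequalities of $\Pi_i$ are $x_V\le s(V)$ for the arcs $V$ ending at $i$. Equivalently, they are $x_U\ge s(U)$ for the arcs $U$ starting at $i$. The facets are the \emph{walls} $W_{ij}=\Pi_i\cap\Pi_j$. The open sector $\Pi_i^\circ$ and the open wall $W_{ij}^\circ$ are the sets where the minimum is attained exactly at $i$, respectively exactly at $i$ and $j$. For a second blade $\bT$ we write $t$, $L'_p$, $h'$, $\Pi'_p$ and $W'_{pq}$.

\begin{defn}
A \emph{double arc} of $\bS$ at the chord $\{i,j\}$ is a set $U=(i,i']\cup(j,j']$, where $i,i',j,j'$ are four distinct cuts in this cyclic order.
\end{defn}

For such a set we have
\begin{equation}\label{eq:double}
x_U-s(U)=(L_{i'}-L_i)+(L_{j'}-L_j)>0\quad\text{on }W_{ij}^\circ.
\end{equation}

\subsection{Relations to generalized permutohedra}

A nonempty polyhedron $M\subseteq\HH$, possibly unbounded, is a \emph{generalized permutohedron} if the direction space of each face is spanned by roots $e_a-e_b$. A space spanned by roots is cut out by the equations $\xi_Z=0$, where $Z$ runs over the parts of a unique set partition of $[n]$. We call this the \emph{partition of the face}. Sectors are generalized permutohedra, and so is $\HH$. The matroid polytopes are the bounded generalized permutohedra with $0/1$ vertices \cite{GGMS}.

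Put $\rho_M(U)=\sup_{x\in M}x_U$. For a matroid polytope this is the rank function. The next lemma is standard; part (c) is a form of the greedy algorithm \cite{Edmonds}.

\begin{lem}\label{lem:basic}
Let $M$ be a generalized permutohedron.
\begin{enumerate}
\item[(a)] The tangent cone of $M$ at any point is generated by the roots it contains.
\item[(b)] If $x_Z$ is constant on $M$, then $M$ is the product of its projections to $\mathbb{R}^Z$ and $\mathbb{R}^{Z^c}$.
\item[(c)] Let $\lambda_1,\ldots,\lambda_m$ be affine functions such that no root direction strictly increases one and strictly decreases another. If each is positive somewhere on $M$, then all are positive at one point of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The lineality space of the cone is spanned by roots. Each face of one dimension higher contains a root outside the lineality space. These roots generate the cone.

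(b) The set $Z$ is a union of parts of the partition of $M$, and the partition of a facet arises by splitting one part in two. So $M$ is defined by equations and inequalities each supported in a single part.

(c) Choose $\eps>0$ such that each $\lambda_r$ is at least $\eps$ somewhere on $M$, and let $x\in M$ maximize $\sum_r\min(\lambda_r,\eps)$. If $\lambda_r(x)<\eps$, then by (a) some root in the tangent cone increases $\lambda_r$. It decreases none of the other functions, a contradiction.
\end{proof}

Part (c) applies to the functions $x_U-c_U$ when the sets $U$ form a chain. In particular,
\begin{equation}\label{eq:meets}
M\text{ meets }\Pi_i^\circ\iff\rho_M(U)>s(U)\text{ for every arc $U$ starting at }i.
\end{equation}
Since $x_U-x_V=x_{U\setminus V}+x_{U\cup V^c}-k$ and $U\setminus V\subseteq U\cup V^c$, it also gives
\begin{equation}\label{eq:sup}
\sup_{x\in M}(x_U-x_V)=\rho_M(U\setminus V)+\rho_M(U\cup V^c)-k.
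\end{equation}

\begin{defn}
A finite arrangement of blades is \emph{polymatroidal on} a generalized permutohedron $M$ if every nonempty intersection of $M$ with one sector of each blade is a generalized permutohedron.
\end{defn}

These intersections and their faces form a subdivision of $M$, so it suffices to test the cells of dimension $\dim M$. Each cell of a subarrangement contains a cell of the full arrangement of the same dimension. Hence subarrangements of polymatroidal arrangements are polymatroidal. It is also immediate that a polymatroidal arrangement stays polymatroidal on each face of $M$ and on each cell of a subarrangement.

\begin{rem}\label{rem:integral}
Let $P$ be a full-dimensional matroid polytope and let all weights be integers. Then an arrangement is polymatroidal on $P$ exactly when it induces a matroid subdivision. We only need to see that the vertices of a polymatroidal subdivision are integral. Descend a flag of faces of a maximal cell. At each step one part splits as $Z'\sqcup Z''$, and an inequality $x_A\le c$ with $c\in\mathbb{Z}$ becomes tight. Here $A$ is a union of new parts containing exactly one of $Z',Z''$. By induction, $x_Z$ is an integer for every part $Z$ of every face. At a vertex the parts are singletons.
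\end{rem}

We next show that a failure is always visible in codimension two.

\begin{lem}\label{lem:ridge}
Let $Q\subseteq\HH$ be a full-dimensional polyhedron whose facet inequalities have the form $x_A\le c$. If $Q$ is not a generalized permutohedron, then two facets whose sets $A$ cross meet in a face of codimension two.
\end{lem}

\begin{proof}
Let $F$ be a face of largest dimension whose direction space is not spanned by roots. It has codimension at least two. Choose a face $F_0\supset F$ of dimension $\dim F+2$, and let $F_1,F_2$ be the two faces in between. Each of their partitions splits one part of the partition of $F_0$, and the direction space of $F$ is the intersection of theirs. If the common refinement of the two partitions had only two more parts than that of $F_0$, this intersection would be spanned by roots. So both split the same part, say $Z=B\sqcup B'=C\sqcup C'$, and all four intersections of $B,B'$ with $C,C'$ are nonempty.

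For a facet $x_A=c$ containing $F$, the restriction of $e_A$ to $Z$ equals $\alpha e_B+\beta e_C+\gamma e_Z$ for some scalars. Its entries are $0$ or $1$, so $\alpha\beta=0$. We have $\alpha=\beta=0$ exactly when the facet contains $F_0$. A facet containing $F_1$ but not $F_0$ has $\alpha\ne0$, and one containing $F_2$ but not $F_0$ has $\beta\neq0$.

The facets containing $F$ are the vertices of a polytope, a section of the normal cone of $F$. Its edges are the codimension-two faces containing $F$. The facets containing $F_0$ form a proper, possibly empty, face of this polytope. The graph of a polytope stays connected when the vertices of a proper face are deleted, as one sees by following increasing paths for a linear function minimized on that face. So some edge joins a facet with $\alpha\ne0$ to a facet with $\beta\ne0$. Their sets cross.
\end{proof}

\begin{prop}\label{prop:walls}
Suppose that an arrangement is not polymatroidal on a full-dimensional generalized permutohedron $P$. Then one of the following occurs.
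\begin{enumerate}
\item[(i)] An open wall meets the relative interior of a facet $x_B=c$ of $P$, and its chord crosses $B$.
\item[(ii)] Open walls of two of the blades meet in the interior of $P$, and their chords cross.
\end{enumerate}
\end{prop}

\begin{proof}
Some full-dimensional cell $Q=Q_0\cap\cdots\cap Q_N$ is not a generalized permutohedron, where $Q_0=P$ and the other $Q_r$ are sectors. Let $F$ be the face given by Lemma~\ref{lem:ridge}, with crossing sets $A,B$, and let $x$ be a relative interior point of $F$.

The smallest face of $Q_r$ containing $x$ contains $F$. So each part $Z$ of its partition has $e_Z$ in the span of $e_A,e_B,e_{[n]}$, which forces $Z\in\{A,A^c,B,B^c,[n]\}$. Thus $x$ lies in the interior of $Q_r$, or in the relative interior of a facet on which $x_A$ or $x_B$ is constant. Both kinds of facet occur, since $F$ has codimension two. If $x$ is on the boundary of $P$ we get (i), and otherwise we get (ii).
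\end{proof}

In particular, arrangements can be tested two blades at a time. This consequence is known for regular matroid subdivisions, by way of octahedral faces \cite{OPS,Early}, and for fans \cite[Theorem~A]{EKM}. The real task is to decide the question for a pair.

\section{Matroid subdivisions induced by one blade}\label{sec:one}

The following lemma is a version of the known fact that a matroid subdivision of a direct sum is a product; compare \cite{Kashiwabara,OPS}.

\begin{lem}\label{lem:separable}
Let $\bS$ be polymatroidal on $M$, and let $x_B$ be constant on $M$. Write points as $(y,z)\in\mathbb{R}^B\times\mathbb{R}^{B^c}$. Then for all $(y,z),(y',z')\in M$,
$$h(y,z)+h(y',z')=h(y,z')+h(y',z).$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(b), $M$ and all the cells $M\cap\Pi_i$ are products. So the rectangle $[y,y']\times[z,z']\subseteq M$ is covered by finitely many axis-parallel rectangles on which $h$ is affine. Refine them to a grid. The identity holds on each rectangle of the grid, and we add these identities.
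\end{proof}

\begin{lem}\label{lem:hyperplane}
Let $\bS$ be polymatroidal on $M$, where $M$ spans the hyperplane $x_B=c$ of $\HH$. Suppose that $M$ meets $\Pi_i^\circ$ and $\Pi_j^\circ$, and that $\{i,j\}$ crosses $B$. Then the hyperplane is $x_U=s(U)$ for a double arc $U$ at $\{i,j\}$.
\end{lem}

\begin{proof}
There are cuts $r,r'$ and a nonempty relatively open subset of $M\times M$ on which
$$(y,z)\in\Pi_i,\quad(y',z')\in\Pi_j,\quad(y,z')\in\Pi_r,\quad(y',z)\in\Pi_{r'}.$$
By Lemma~\ref{lem:separable}, the identity
$$L_i(y,z)+L_j(y',z')=L_r(y,z')+L_{r'}(y',z)$$
holds there, and hence for all pairs of points of the hyperplane. So on the hyperplane, $L_r-L_i$ and $L_{r'}-L_j$ do not depend on $y$, while $L_r-L_j$ and $L_{r'}-L_i$ do not depend on $z$. Since $\{i,j\}$ crosses $B$, the function $L_j-L_i$ depends on both $y$ and $z$. It follows that $i,j,r,r'$ are distinct.

Setting $(y',z')=(y,z)$ shows that $L_r+L_{r'}-L_i-L_j$ vanishes on the hyperplane. Suppose that $r,r'$ lie on the same side of the chord, say in the order $i,r,r',j$. Then the linear part of this function is $x_{(i,r]}-x_{(r',j]}$. It has three distinct coefficients, so it is not constant on $x_B=c$. Therefore $r,r'$ lie on opposite sides, and the function is $x_U-s(U)$ for a double arc $U$ at $\{i,j\}$.
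\end{proof}

Our first main result follows. For $\ell=2$ it concerns hyperplane splits, for which criteria were given by Kim \cite{Kim} and Kashiwabara \cite{Kashiwabara}.

\begin{thm}\label{thm:one}
A blade $\bS$ is polymatroidal on a full-dimensional generalized permutohedron $P$ if and only if the following holds.
\begin{itemize}
\item[(F)] Whenever a facet $F=P\cap\{x_B=\rho_P(B)\}$ meets $\Pi_i^\circ$ and $\Pi_j^\circ$ and the chord $\{i,j\}$ crosses $B$, the facet lies in the hyperplane $x_U=s(U)$ for a double arc $U$ at $\{i,j\}$.
\end{itemize}
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:hyperplane} with $M=F$. For sufficiency we show that (F) excludes case (i) of Proposition~\ref{prop:walls}. In that case the facet passes through $W_{ij}^\circ$ transversally, so it meets both $\Pi_i^\circ$ and $\Pi_j^\circ$. By (F) and \eqref{eq:double} it is disjoint from $W_{ij}^\circ$, a contradiction.
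\end{proof}

\begin{rem}\label{rem:F}
Condition (F) can be read from the rank function, using \eqref{eq:meets} and the usual formula $\rho_F(U)=\rho_P(U\cap B)+\rho_P(U\cup B)-\rho_P(B)$. It holds vacuously for $P=\HH$. It also holds vacuously for $P=\Delta_{k,n}$, since a singleton crosses no set. Applied to each maximal cell, Theorem~\ref{thm:one} decides whether a multi-split is compatible with an arbitrary matroid subdivision.
\end{rem}

We need two facts on how the cells cut out by one blade meet. Put
$$\phi_i=L_i-h=\max\{x_V-s(V): V\text{ is empty or an arc ending at }i\}.$$
This is a nonnegative convex function with zero set $\Pi_i$.

\begin{lem}\label{lem:descent}
Let $\bS$ be polymatroidal on $M$, and let $M$ meet $\Pi_i$. For all $x\in M$ and $U\subseteq[n]$ there is $y\in M\cap\Pi_i$ with $y_U\ge x_U-\phi_i(x)$. In particular, if $M$ also meets $\Pi_j$, then it meets $W_{ij}$.
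\end{lem}

\begin{proof}
Let $y$ minimize $\phi_i$ on the polyhedron
$$\{y\in M: y_U-\phi_i(y)\ge x_U-\phi_i(x)\},$$
and suppose that $\phi_i(y)>0$. A segment from $y$ to $M\cap\Pi_i$ begins in some cell $M\cap\Pi_r$, and by convexity $\phi_i$ decreases as the segment leaves $y$. On this cell $\phi_i=L_i-L_r$. By Lemma~\ref{lem:basic}(a), some root in the tangent cone of the cell at $y$ decreases $\phi_i$, necessarily at rate $1$. It decreases $y_U$ at rate at most $1$. This contradicts the choice of $y$.

For the last claim take $x\in M\cap\Pi_j$ and $U=(j,i]$. Then $\phi_i(x)=x_U-s(U)$, so $y_U\ge s(U)$. This says that $L_j(y)\le L_i(y)=h(y)$.
\end{proof}

The second fact is that any two maximal cells share a facet, with one kind of exception. The proof encodes cones of roots by directed graphs, as in the theory of network flows and in \cite[\S3]{EKM}.

\begin{lem}\label{lem:adjacent}
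Let $\bS$ be polymatroidal on a full-dimensional $M$ that meets $\Pi_i^\circ$ and $\Pi_j^\circ$, where $i\ne j$. Then either $W_{ij}^\circ$ meets the interior of $M$, or $M$ has a facet inequality $x_U\le s(U)$ with $U$ a double arc at $\{i,j\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:descent} we can choose $x$ in the relative interior of $M\cap W_{ij}$. Call a cut $r$ \emph{active} if $x\in\Pi_r$ and $M$ meets $\Pi_r^\circ$. The cuts $i,j$ are active. On $M$ near $x$, the function $h$ is the minimum of the $L_r$ over the active cuts. Erase the other cuts and merge the blocks they separated. In the rest of the proof, blocks are the merged blocks.

Let $C$ be the tangent cone of $M$ at $x$. Let $\Gamma$ be the directed graph on $[n]$ with an arrow $b\to a$ whenever $e_a-e_b\in C$. It is connected as an undirected graph, because $C$ is full-dimensional. Define a directed multigraph $G$ on the blocks as follows. Each active cut gives an arrow from the block before it to the block after it. Each arrow $b\to a$ of $\Gamma$ gives a \emph{$\Gamma$-arrow} from the block of $b$ to the block of $a$.

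A nonnegative circulation on $G$, with values $f_r$ on the cuts and $g_{ba}$ on the $\Gamma$-arrows, determines a vector $\xi=\sum g_{ba}(e_a-e_b)\in C$. Conservation of flow says that $L_{r'}-L_r=\eps(f_{r'}-f_r)$ at the point $x+\eps\xi$. Suppose that some $f_r$ vanishes and that $\eps>0$ is small. Then $x+\eps\xi\in M$, and for active $r$ this point lies in $\Pi_r$ exactly when $f_r=0$.

Let $G'$ be $G$ with the arrows $i,j$ deleted. We record three properties.

\smallskip
(1) \emph{For each active $r$, the graph $G-r$ is strongly connected.} Otherwise some nonempty proper set of blocks is entered by no arrow of $G-r$. Its union $Z$ is an arc starting at $r$. No $\Gamma$-arrow enters $Z$, so $\rho_M(Z)=x_Z=s(Z)$ by Lemma~\ref{lem:basic}(a). Then $M$ misses $\Pi_r^\circ$, a contradiction.

\smallskip
(2) \emph{No directed cycle of $G'$ uses a cut.} A cycle using $r$ would give a point of $M\cap W_{ij}$ outside $\Pi_r$. But $M\cap W_{ij}\cap\Pi_r$ is a face of $M\cap W_{ij}$ containing the relative interior point $x$.

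\smallskip
(3) \emph{Suppose that a simple directed cycle of $G$ traverses a $\Gamma$-arrow with head $a$, then zero or more cuts, and then another $\Gamma$-arrow with tail $b$. Then $a=b$, or $b\to a$ is an arrow of $\Gamma$.} Let $Z=(r,r']$ be the union of the blocks visited between the two arrows. The cycle uses neither $r$ nor $r'$, and its vector $\xi$ restricts to $e_a-e_b$ on $Z$. Both $x$ and $x+\eps\xi$ lie in the generalized permutohedron $M\cap W_{rr'}$. By Lemma~\ref{lem:basic}(b), so does $x+\eps(e_a-e_b)$.

\smallskip
Suppose first that $G'$ is strongly connected. Then it carries a circulation that is positive on all its arrows. The resulting point $x+\eps\xi$ is interior to $M$, so every sector containing it is active. Hence it lies in $W_{ij}^\circ$.

Now suppose that $G'$ is not strongly connected. The cuts in $G'$ arrange the blocks in two directed paths. The first runs from the block $A_1$ after $i$ to the block $D_1$ before $j$. The second runs from the block $A_2$ after $j$ to the block $D_2$ before $i$. Take a strong component of $G'$ that no arrow of $G'$ enters. By (1), both $i$ and $j$ enter it, so it contains $A_1,A_2$ and neither of $D_1,D_2$. By (2) it has at most one block on each path, so it is $\{A_1,A_2\}$. In the same way, $\{D_1,D_2\}$ is a strong component that no arrow of $G'$ leaves.

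Thus there are $\Gamma$-arrows in both directions between $A_1$ and $A_2$, and between $D_1$ and $D_2$. Moreover, no $\Gamma$-arrow enters the double arc $U=A_1\cup A_2$, so $\rho_M(U)=s(U)$. It remains to show that this inequality defines a facet.

We claim that there are no other blocks. Suppose that $N$ is one, say on the first path. By (1), applied to the cut after $N$, some $\Gamma$-arrow leads from $N$ to a different block. That block is not $A_1$ or $A_2$, and by (2) it does not precede $N$ on the first path. Walk along the first path from $A_1$ to $N$, take this arrow, and follow cuts to $D_1$ or $D_2$. In the second case take a $\Gamma$-arrow to $D_1$. Then take $j$ to $A_2$ and a $\Gamma$-arrow to $A_1$. This is a simple cycle, so (3) gives a $\Gamma$-arrow from $N$ to $A_1$. This contradiction proves the claim, and $U^c=D_1\cup D_2$.

Fix arrows $b_2\to a_1$ and $b_1\to a_2$ of $\Gamma$ with $a_1,b_1\in A_1$ and $a_2,b_2\in A_2$. They form a cycle of $G$, so by (3) their endpoints lie in one connected component of the induced graph $\Gamma|_U$. Consider any arrow of $\Gamma$ leaving $U$, with tail $b\in A_1$, say. Complete it to a simple cycle through $D_1$, the cut $j$, and the arrow $b_2\to a_1$. By (3), $b$ lies in the component of $a_1$. Since $\Gamma$ is connected, every component of $\Gamma|_U$ contains the tail of an arrow leaving $U$. So $\Gamma|_U$ is connected. The same argument with heads in place of tails shows that $\Gamma|_{U^c}$ is connected. Hence the roots in $C$ with $\xi_U=0$ span a space of dimension $n-2$, and the inequality defines a facet.
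\end{proof}

\section{Separated arrangements induce matroid subdivisions}\label{sec:many}

Fix a full-dimensional generalized permutohedron $P$ and put $\rho=\rho_P$.

\begin{defn}\label{def:separated}
A cut $i$ of $\bS$ and a cut $p$ of $\bT$ \emph{overlap} if
\begin{equation}\label{eq:overlap}
s(U)-t(V)<\rho(U\setminus V)+\rho(U\cup V^c)-k
\end{equation}
whenever $U$ is empty or an arc of $\bS$ starting at $i$, $V$ is empty or an arc of $\bT$ ending at $p$, and $U,V$ are not both empty.

A \emph{crossing rectangle} is a pair of crossing chords, $\{i,j\}$ of $\bS$ and $\{p,q\}$ of $\bT$, such that each of $i,j$ overlaps each of $p,q$.

The rectangle is \emph{shielded} if $x_U\le s(U)$ is a facet inequality of $\Pi'_p$, $\Pi'_q$ or $P$ for some double arc $U$ of $\bS$ at $\{i,j\}$, or if the same holds with the roles of $\bS$ and $\bT$ exchanged.

The blades $\bS,\bT$ are \emph{separated} on $P$ if every crossing rectangle is shielded.
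\end{defn}

\begin{lem}\label{lem:cells}
If $\bT$ is polymatroidal on $P$, then $i$ and $p$ overlap if and only if $P\cap\Pi_i\cap\Pi'_p$ is full-dimensional.
\end{lem}

\begin{proof}
By \eqref{eq:sup}, inequality \eqref{eq:overlap} says that the function
$$\lambda_{U,V}(x)=(x_U-s(U))-(x_V-t(V))$$
is positive somewhere on $P$. All these functions are positive at an interior point of $P\cap\Pi_i\cap\Pi'_p$. This proves one direction.

Conversely, suppose that $i$ and $p$ overlap, and fix $U$. The sets $V$ form a chain. So the rates of change of the functions $\lambda_{U,V}$ along a given root are integers differing by at most one, and they cannot have opposite signs. By Lemma~\ref{lem:basic}(c), one point $x\in P$ makes $\lambda_{U,V}$ positive for all the allowed $V$.

For $U=\emptyset$ this says that $P$ meets the interior of $\Pi'_p$. So $M=P\cap\Pi'_p$ is a full-dimensional generalized permutohedron. For an arc $U$ it says that $x_U-(L'_p-h')(x)>s(U)$. Lemma~\ref{lem:descent}, applied to $\bT$ on $P$, then gives $\rho_M(U)>s(U)$. By \eqref{eq:meets}, $M$ meets $\Pi_i^\circ$.
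\end{proof}

We come to our second main result.

\begin{thm}\label{thm:main}
An arrangement of arbitrary blades is polymatroidal on a full-dimensional generalized permutohedron $P$ if and only if each blade satisfies \textup{(F)} and the blades are pairwise separated on $P$.
\end{thm}

\begin{proof}
Suppose that the two conditions hold. By Theorem~\ref{thm:one} and its proof, each blade is polymatroidal on $P$ and case (i) of Proposition~\ref{prop:walls} does not occur. Suppose that case (ii) occurs at a point $x$, for chords $\{i,j\}$ of $\bS$ and $\{p,q\}$ of $\bT$. Near $x$ the two walls divide $P$ into four quadrants, so the chords form a crossing rectangle by Lemma~\ref{lem:cells}. The point $x$ lies in $P$ and in all four sectors. By \eqref{eq:double}, it violates every inequality that could shield the rectangle. This contradicts separation, so the arrangement is polymatroidal.

Conversely, suppose that the arrangement is polymatroidal on $P$. Each blade satisfies (F) by Theorem~\ref{thm:one}. Let $\{i,j\}$, $\{p,q\}$ be a crossing rectangle for two of the blades, $\bS$ and $\bT$.

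The blade $\bT$ is polymatroidal on $P\cap\Pi_i$. By Lemma~\ref{lem:cells}, this polyhedron is full-dimensional and meets the interiors of $\Pi'_p$ and $\Pi'_q$. Suppose that it has a facet inequality $x_U\le t(U)$ with $U$ a double arc of $\bT$ at $\{p,q\}$. This is then a facet inequality of $P$ or of $\Pi_i$, and the rectangle is shielded. The same applies to $P\cap\Pi_j$.

By Lemma~\ref{lem:adjacent}, we may therefore assume that the relative interior of $W'_{pq}$ meets the interiors of both $P\cap\Pi_i$ and $P\cap\Pi_j$. Then $M=P\cap W'_{pq}$ spans the hyperplane of this wall and meets $\Pi_i^\circ$ and $\Pi_j^\circ$. The blade $\bS$ is polymatroidal on $M$. By Lemma~\ref{lem:hyperplane}, the hyperplane is $x_U=s(U)$ for a double arc $U$ of $\bS$ at $\{i,j\}$. So $x_U\le s(U)$ is a facet inequality of $\Pi'_p$ or $\Pi'_q$, and the rectangle is shielded.
\end{proof}

We now specialize. By Schr\"oter's classification \cite{Schroter}, in the form stated in \cite[\S3]{Early}, the nontrivial multi-splits of $\Delta_{k,n}$ are exactly the subdivisions induced by blades of type $\Delta_{k,n}$.

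\begin{cor}\label{cor:multisplits}
A family of multi-splits of $\Delta_{k,n}$, given by blades of type $\Delta_{k,n}$, is compatible if and only if the following holds. For any two of the blades $\bS,\bT$ and any crossing chords $\{i,j\}$ of $\bS$ and $\{p,q\}$ of $\bT$, at least one of these conditions is satisfied.
\begin{enumerate}
\item[(a)] Some arc $U$ of $\bS$ starting at $i$ or $j$ and some arc $V$ of $\bT$ ending at $p$ or $q$ satisfy $s(U)-t(V)\ge|U\setminus V|$.
\item[(b)] Some set $U$ with $s(U)=t(U)$ is a double arc of $\bS$ at $\{i,j\}$ and an arc of $\bT$ ending at $p$ or $q$, or is a double arc of $\bT$ at $\{p,q\}$ and an arc of $\bS$ ending at $i$ or $j$.
\end{enumerate}
For each pair of blades this can be checked with $O(n^4)$ arithmetic operations.
\end{cor}

\begin{proof}
We use Theorem~\ref{thm:main} and Remarks~\ref{rem:integral} and~\ref{rem:F}. Since $\rho(Z)=\min(k,|Z|)$, the right side of \eqref{eq:overlap} equals
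$$\min\{k,\ |U\setminus V|,\ |U|+|V^c|-k\}.$$
For blades of type $\Delta_{k,n}$, the number $s(U)-t(V)=s(U)+t(V^c)-k$ is always less than the first and third terms. It is also less than the second if exactly one of $U,V$ is empty. So (a) says that the chords do not form a crossing rectangle. A double arc has between $2$ and $n-2$ elements, so it does not define a facet of $\Delta_{k,n}$. Hence (b) is the shielding condition.

There are $O(n^4)$ pairs of arcs, and each $|U\setminus V|$ is found in constant time from the partial sums of the matrix $(|S_i\cap T_p|)$. This gives the overlap relation. The sets in (b) are found by inspecting each of the $O(n^2)$ arcs once. It remains to run through the $O(n^4)$ pairs of chords.
\end{proof}

For blades with two blocks there are no double arcs, and (a) is the inequality of Herrmann and Joswig \cite[Proposition~5.4]{HJ}. The next corollary answers the question of \cite{EKM} on the ambient space.

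\begin{cor}\label{cor:space}
An arrangement of arbitrary blades is polymatroidal on $\HH$ if and only if it satisfies the condition of Corollary~\ref{cor:multisplits} with \textup{(a)} replaced by the following.
\begin{enumerate}
\item[(a$'$)] Some set $U$ with $s(U)\ge t(U)$ is both an arc of $\bS$ starting at $i$ or $j$ and an arc of $\bT$ ending at $p$ or $q$.
\end{enumerate}
\end{cor}

\begin{proof}
For $P=\HH$, the right side of \eqref{eq:overlap} is $0$ if $U=V$ and $+\infty$ otherwise. Also, $\HH$ has no facets.
\end{proof}

\begin{example}\label{ex:reversal}
The blades $((12_1\,34_1\,56_1))$ and $((12_1\,56_1\,34_1))$ have no crossing chords, so they are compatible. Now take $((12_1\,34_1\,56_1\,78_1))$ and its reversal. Here $s(U)-t(V)=(|U|-|V|)/2$, so the inequality in (a) forces $U=V$. Hence two cuts overlap unless they separate the same two blocks. The chords $1234|5678$ and $3456|1278$ form a crossing rectangle. No double arc of one blade is an arc of the other, so the blades are not compatible.
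\end{example}

\begin{example}
Let $\bS=((12_1\,34_1\,56_1\,78_1))$ and $\bT=((1256_2\,3478_2))$ on $\Delta_{4,8}$. All pairs of cuts overlap, and the chords $1234|5678$ and $3456|1278$ of $\bS$ both cross the chord of $\bT$. The two rectangles are shielded by $1256$ and $3478$ respectively. We obtain a matroid subdivision with eight maximal cells, so (b) cannot be omitted.
\end{example}

\begin{example}\label{ex:planar}
We check that separation reduces to weak separation for $\bS=((1,\ldots,n))_{e_I}$ and $\bT=((1,\ldots,n))_{e_J}$ on $\Delta_{k,n}$. A double arc is not a cyclic interval, so no rectangle is shielded. We have $L'_r=L_r+\omega_r$, where $\omega_r=|I\cap[r]|-|J\cap[r]|$. The cyclic sequence $\omega$ rises at the elements of $I\setminus J$ and falls at those of $J\setminus I$. So $I,J$ are weakly separated exactly when $\omega$ is \emph{unimodal}, meaning that it has at most one plateau of local maxima.

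If $i\ne p$ overlap, then $L_i<L_p$ and $L'_p<L'_i$ at some point, so $\omega_p<\omega_i$. The cuts of crossing chords alternate around the circle. Hence a crossing rectangle prevents unimodality.

Conversely, if $\omega$ is not unimodal, choose $i,j$ in two plateaus of local maxima, and $p,q$ in lowest plateaus of the two intervals between them. Within these plateaus we may arrange that $i,j\in I$, $i+1,j+1\notin I$, $p,q\in J$ and $p+1,q+1\notin J$. Take $\omega_p<c<\omega_i$ and a small $\eps>0$. Define $x\in\HH$, using the Kronecker delta, by
$$L_r(x)=\max\{-\eps\delta_{ri},\ c-\omega_r-\eps\delta_{rp}\}+\text{constant}.$$
Each coordinate of $x$ lies between the corresponding coordinates of $e_I+\eps(e_{i+1}-e_i)$ and $e_J+\eps(e_{p+1}-e_p)$, so $x\in\Delta_{k,n}$. The minimum of $L_r(x)$ is attained only at $i$, and that of $L'_r(x)$ only at $p$. So $i$ and $p$ overlap. The other three pairs overlap in the same way, and we have a crossing rectangle.
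\end{example}

\section{From inequalities to patterns: what remains of weak separation}\label{sec:patterns}

Weak separation forbids one pattern on four elements, and the criterion of \cite{EKM} forbids patterns on at most six. One might hope to decide the compatibility of $((\sigma))_{e_I}$ and $((\tau))_{e_J}$ by forbidding certain restrictions of the data $(\sigma,I,\tau,J)$ to subsets of $[n]$. This is impossible, even with an infinite list and a free choice of presentation.

\begin{prop}\label{prop:nopattern}
There are two compatible multi-splits of $\Delta_{5,10}$ such that, for every presentation of them as $((\sigma))_{e_I}$ and $((\tau))_{e_J}$, the restriction to $\{1,2,3,4\}$ presents two incompatible splits of $\Delta_{2,4}$. Consequently, there is no list of patterns such that two multi-splits are compatible exactly when some presentation avoids the list.
\end{prop}

\begin{proof}
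Put $X=\{5,6,7\}$ and $Y=\{8,9,10\}$, and let
$$\bS=((X_1\ 12_1\ 34_1\ Y_2)),\qquad\bT=((Y_1\ 23_1\ 14_1\ X_2)),$$
where the subscripts are the weights. Each column of the table gives arcs with $s(U)-t(V)\ge|U\setminus V|$, so the cuts $i,p$ in that column do not overlap. Juxtaposition denotes union.
$$\begin{array}{c|ccccccc}
(i,p)&(1,2)&(1,3)&(2,1)&(2,2)&(2,3)&(3,1)&(3,2)\\ \hline
U&1234Y&1234&34Y&34Y&34Y&Y&Y\\
V&23Y&1234&Y&23Y&1234Y&Y&23Y
\end{array}$$
The only candidates for a crossing rectangle are $\{0,1\}\times\{0,1\}$ and $\{0,3\}\times\{0,3\}$. In each, one chord has side $X$ and the other has side $Y$, so the chords do not cross. By Corollary~\ref{cor:multisplits} the multi-splits are compatible.

By \cite[\S3]{Early}, each block of the multi-split induced by $((\sigma))_{e_I}$ is a maximal run in $\sigma$ of elements outside $I$, together with the following maximal run of elements of $I$. Its weight is the length of the second run. The blocks and weights are determined by the common cell of the multi-split. So in any presentation of $\bS$, each of $12$ and $34$ consists of an element outside $I$ immediately followed by an element of $I$. The restriction therefore induces $((12_1\,34_1))$ on $\Delta_{2,4}$. Likewise, the restriction of any presentation of $\bT$ induces $((14_1\,23_1))$. These two splits triangulate the octahedron and are incompatible.

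The last claim follows because a restriction of a presentation avoiding a list also avoids that list.
\end{proof}

On the ambient space more survives. A \emph{component} of the pair $\bS,\bT$ is a minimal nonempty set $Z$ that is a union of blocks of both. Its \emph{sign} is that of $s(Z)-t(Z)$, which may be zero. For $((\sigma))_u$ and $((\tau))_v$, these are the signs of the coordinates of $u-v$. A \emph{coincidence} is a set $U$ with $s(U)=t(U)$ that is a double arc of one blade and an arc of the other. Shielding on $\HH$ requires a coincidence.

\begin{thm}\label{thm:signs}
Fix two ordered set partitions. The existence of a crossing rectangle on $\HH$ depends on the weights only through the signs of the components. Hence, among pairs of blades without a coincidence, being polymatroidal on $\HH$ depends only on the two ordered set partitions and these signs.
\end{thm}

\begin{proof}
Suppose first that the pair is planar. That is, in some cyclic order on $[n]$, the blocks of each partition are intervals appearing in their given cyclic order. Regard cuts as gaps of this order, and define a cyclic sequence $\omega$ on the gaps that are cuts of at least one blade. Put $\omega=+\infty$ at cuts of $\bS$ only, and $\omega=-\infty$ at cuts of $\bT$ only. On common cuts choose real values with $\omega_p-\omega_i=s((i,p])-t((i,p])$.

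By the proof of Corollary~\ref{cor:space}, cuts $i$ of $\bS$ and $p$ of $\bT$ at different gaps overlap exactly when $\omega_p<\omega_i$. So a crossing rectangle exists exactly when $\omega$ is not unimodal. This depends only on the comparisons between consecutive terms. These are determined by the signs, since two consecutive common cuts bound a component.

Now suppose that the pair is not planar. Let $\Omega$ be the convex set of weights $(s,t)$ with prescribed signs, and let $\Omega_0\subseteq\Omega$ consist of those with no crossing rectangle. Overlap is defined by strict inequalities, so $\Omega_0$ is closed in $\Omega$. It suffices to prove that it is also open.

Let $(s,t)\in\Omega_0$. The pair is then polymatroidal, by Theorem~\ref{thm:main}. Suppose that cuts $i,p$ do not overlap at $(s,t)$ but do overlap at points of $\Omega$ arbitrarily close to it. Solvability of a system of weak linear inequalities is a closed condition on its constant terms, so there is a point $x\in\Pi_i\cap\Pi'_p$. There is also a common arc $U$, starting at $i$ in $\bS$ and ending at $p$ in $\bT$, with $s(U)\ge t(U)$. Since $s(U)\le x_U\le t(U)$, equality holds. At the nearby weights $s(U)<t(U)$, so each of $U$ and $U^c$ contains a component of nonzero sign.

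The point $x$ lies on the walls of $\bS$ and $\bT$ with side $U$. Write these walls as products $C_1\times C_2$ and $C'_1\times C'_2$ in $\mathbb{R}^U\times\mathbb{R}^{U^c}$. On their common hyperplane,
$$(h-L_i)(y,z)=\min\{m_1(y),m_2(z)\},$$
where $m_1$ and $m_2$ are the minima of $L_r-L_i$ over the cuts in $U$ and in $U^c$ respectively, endpoints included. Each $m_\nu$ is nonpositive and vanishes exactly on $C_\nu$. Lemma~\ref{lem:separable}, applied on $C'_1\times C'_2$ with $(y',z')=x$, gives $\min\{m_1,m_2\}=m_1+m_2$ there. So one of the $m_\nu$ vanishes on all of $C'_\nu$. That is, $C'_1\subseteq C_1$ or $C'_2\subseteq C_2$. By symmetry, $C_1\subseteq C'_1$ or $C_2\subseteq C'_2$.

If $C_\nu=C'_\nu$, then the two blades have the same blocks and weights on that side, which contradicts the presence of a nonzero sign. So, after exchanging the sides if necessary, $C'_1\subseteq C_1$ and $C_2\subseteq C'_2$. For $Z\subseteq U$, the function $x_Z$ is bounded below on $C'_1$ only if $Z$ is an initial union of the blocks of $\bT$ in $U$. Hence $\bT$ refines $\bS$ on $U$ as an ordered partition. Likewise $\bS$ refines $\bT$ on $U^c$. So the pair is planar, a contradiction. The overlap relation is therefore constant on $\Omega$ near $(s,t)$, and $\Omega_0$ is open.
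\end{proof}

We conclude with an example showing that coincidences must be excluded in Theorem~\ref{thm:signs}, even for two cyclic orders on five elements.

\begin{example}\label{ex:pentagram}
Let $k=0$, $\bS=((1,2,3,4,5))_0$ and $\bT=((1,4,2,5,3))_w$, where $w$ has signs $(+,+,-,-,0)$. Name each cut by the element preceding it, and compute modulo $5$. The common arcs are the singletons and their complements. So the pairs of cuts that do not overlap are $(a-1,a)$ for $w_a\le0$ and $(a,a+2)$ for $w_a\ge0$. With rows for $\bS$ and columns for $\bT$, both in the order $1,\ldots,5$, the overlap matrix is
$$\begin{pmatrix}
1&1&0&1&1\\
1&1&0&0&1\\
1&1&1&0&1\\
1&1&1&1&0\\
1&0&1&1&1
\end{pmatrix}.$$
There are four crossing rectangles. The two-element sides of their chords in $\bS$ and $\bT$ are
$$(12,13),\qquad(23,13),\qquad(23,24),\qquad(34,24).$$
For $w=(1,1,-1,-1,0)$ they are shielded by $13$, $245$, $24$ and $135$ respectively, so the pair is polymatroidal on $\HH$.

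Now take $w=(2,1,-1,-2,0)$, which has the same signs. The double arcs at the chords of the first rectangle are $13$ and $134$ for $\bS$, and $34$ and $234$ for $\bT$. None of them has $w_U=0$. So this rectangle is not shielded, and the pair is not polymatroidal.
\end{example}

\end{document}
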